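\documentclass[aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Theory of the steady-state proper spin-Hall current in disordered metals and heavy-hole quantum wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dc conductivity of the proper (conserved) spin current of noninteracting carriers without expanding in the disorder or in the spin-orbit coupling. Assuming only that the carriers at the Fermi level diffuse and that their spin relaxes, we prove that this conductivity is given by the derivative of the equilibrium spin density with respect to an orbital magnetic field. The St\v{r}eda formula of insulators therefore holds in a metal, with no additional skew-scattering or side-jump term. For weakly disordered heavy holes with cubic Rashba coupling and Fermi momenta $k_\pm$, the result is $(9e/4\pi)(k_--k_+)^2/(k_+k_-)$, whereas earlier treatments gave zero. The same value follows from the self-consistent Born approximation, where no assumption about the dynamics is needed.
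\end{abstract}

\maketitle

\section{Introduction}

The prediction of an intrinsic spin-Hall effect (SHE) \cite{MNZ,Sinova} and the detection of edge spin polarization in a two-dimensional (2D) hole gas \cite{Wunderlich} made heavy holes with cubic Rashba coupling a standard model of spin transport. For the conventional spin current, the symmetrized product of spin and velocity, its spin-Hall conductivity is close to $-9e/8\pi$ \cite{Schliemann} and survives weak impurity scattering \cite{Bernevig}. This current is not conserved and has no conjugate force. Shi, Zhang, Xiao, and Niu \cite{Shi,Zhang} therefore added to it the dipole density of the spin torque. The resulting proper current is the time derivative of the spin displacement and obeys the Onsager relations.

In a perfect heavy-hole gas, the torque term reverses the sign of the SHE \cite{Shi,Zhang}. For disordered samples, two calculations found no steady-state effect. Kleinert and Bryksin \cite{KB} solved kinetic equations in the Born approximation and concluded that only an ac field produces a proper spin-Hall current. Sugimoto, Onoda, Murakami, and Nagaosa \cite{Sugimoto} used self-consistent Born-type approximations and split the response into an electric part and a magnetic part, whose resemblance to the St\v{r}eda formula \cite{Streda} they pointed out. They obtained zero for pointlike impurities, and an extrinsic contribution for impurities of finite range.

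A relation between the spin-Hall conductivity and the spin density induced by a magnetic field is known in other settings. Yang and Chang \cite{Yang} derived it for one part of the conventional conductivity, and Murakami \cite{Murakami} for the proper current in band insulators. A rigorous version exists for conserved spin \cite{Monaco}. For metals, the closest result is due to Shitade and Tatara \cite{Shitade}. They extracted the proper conductivity of Bloch electrons from the spin response to an inhomogeneous field and obtained the St\v{r}eda term plus Fermi-surface terms. Their formula uses a phenomenological relaxation time and, as they note, no longer holds when vertex corrections are included. To our knowledge, the dc value in a disordered metal has not been determined beyond such approximations.

Here we determine this value for static disorder of any strength and spin structure. We show that all nonequilibrium contributions disappear in the dc limit under two growth conditions, which express diffusion and spin relaxation. What remains is an equilibrium susceptibility. For heavy holes, we evaluate it in closed form and find that it does not vanish.

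In an infinite sample, the spin displacement needs a regularization, and inequivalent ones are in use \cite{KB,Marcelli,Xiao,Liu,Golovanova}. All our statements refer to the original prescription of Refs.~\cite{Shi,Zhang}, in which the electric field carries a small wave vector. The Onsager relation was derived for this prescription, and Refs.~\cite{Sugimoto,Shitade} use it as well.

\section{Theory}

We set $\hbar=1$ and denote the carrier charge by $e$. The heavy holes are described by
\begin{equation}
H=\varepsilon_k+\Delta_k(\sigma_x\sin3\theta-\sigma_y\cos3\theta)+uV(\bm r),
\qquad \varepsilon_k=\frac{k^2}{2m},\qquad \Delta_k=\alpha k^3 ,
\label{ham}
\end{equation}
where $\theta$ is the polar angle of $\bm k$ and $V$ is a bounded random potential of zero mean. The spin operator is $S=\frac32\sigma_z$, and the two branches are $\varepsilon_\pm=\varepsilon_k\pm\Delta_k$. Both cross the Fermi energy $\varepsilon_F=k_F^2/2m$ if $\lambda=2m\alpha k_F$ satisfies $\lambda^2<4/27$. The cubic term makes sense only at small $k$. Outside the occupied region, we therefore continue $\varepsilon_k$ smoothly to a constant and multiply $\Delta_k$ by a smooth cutoff, both isotropically and without creating further occupied states. The model can then be placed on a lattice whose Brillouin zone contains the whole region in which these functions vary.

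The general theory does not depend on Eq.~(\ref{ham}). Let $H$ be any random one-particle Hamiltonian on a square or cubic lattice of unit spacing, with finitely many states per site. We require that its distribution be translation invariant and that its matrix elements be bounded and decay faster than any power of the distance, uniformly in the disorder. The spin $S$ may be any fixed Hermitian on-site matrix. This class includes finite-range potentials, spin-orbit scattering, and magnetic impurities. We write $\langle O\rangle$ for the disorder-averaged trace per unit volume, $O(t)=e^{iHt}Oe^{-iHt}$, $\partial_jO=i[O,r_j]$, and $v_j=\partial_jH$.

The equilibrium density matrix is $f(H)$. We assume that $-f'=\phi^2$ with a smooth real function $\phi$, and denote by $P$ the spectral projector of $H$ on the support of $\phi$. The Fermi function is of this type. So is a step that is rounded within an arbitrarily narrow interval, which corresponds to zero temperature with $\varepsilon_F$ averaged over that interval. In the latter case, $P$ contains only states near the Fermi level.

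We apply the field $\bm Ee^{i\bm\kappa\cdot\bm r+st}$, with $s>0$, through the vector potential $\bm A=-\bm E/s$, which couples to the orbital motion. Real frequencies correspond to $s=-i\omega+0$. With the abbreviations
\begin{equation}
H_{\bm\kappa}=e^{-i\bm\kappa\cdot\bm r}He^{i\bm\kappa\cdot\bm r},\qquad
v_j^{\bm\kappa}=\int_{-1/2}^{1/2}dx\,\partial_jH_{x\bm\kappa},\qquad
L_{\bm\kappa}O=i(H_{\bm\kappa/2}O-OH_{-\bm\kappa/2}),
\end{equation}
the Peierls substitution gives the perturbation $-eA_je^{i\bm\kappa\cdot\bm r/2}v_j^{\bm\kappa}e^{i\bm\kappa\cdot\bm r/2}e^{st}$. Repeated indices are summed. The linear correction to the density matrix has the form $e^{i\bm\kappa\cdot\bm r/2}\rho_{\bm\kappa}e^{i\bm\kappa\cdot\bm r/2}e^{st}$. For each disorder configuration, it obeys the exact equation
\begin{equation}
(s+L_{\bm\kappa})\rho_{\bm\kappa}=\frac{ieE_j}{s}
\left[f(H_{\bm\kappa/2})v_j^{\bm\kappa}-v_j^{\bm\kappa}f(H_{-\bm\kappa/2})\right].
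\label{kin}
\end{equation}

We now turn to the spin current. The induced spin density $\langle S\rho_{\bm\kappa}\rangle$, the conventional current $\bm J$, and the torque density $\mathcal T$ satisfy $s\langle S\rho_{\bm\kappa}\rangle+i\bm\kappa\cdot\bm J=\mathcal T$. The proper current is $\bm J+i\nabla_{\bm\kappa}\mathcal T$ at $\bm\kappa=\bm0$ \cite{Shi,Zhang}. Its conductivity is thus defined by
\begin{equation}
\sigma^S_{ij}(s)E_j=is\,\frac{\partial}{\partial\kappa_i}
\langle S\rho_{\bm\kappa}\rangle\Big|_{\bm\kappa=\bm0}.
\label{def}
\end{equation}
The spin-Hall conductivity is $\sigma_{sH}=\sigma^S_{yx}$, and the dc limit is $s\to0$.

We also need an equilibrium quantity. At fixed chemical potential, a static orbital magnetic field of long wavelength changes the spin density by $\chi_lB_l$, so that
\begin{equation}
\chi_l=\frac{\partial\langle Sf(H)\rangle}{\partial B_l}.
\end{equation}
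In Appendix~\ref{appA}, we derive from Eqs.~(\ref{kin}) and (\ref{def}) the representation
\begin{eqnarray}
\sigma^S_{ij}(s)&=&\epsilon_{ijl}\chi_l
+es\,{\rm Re}\int_0^\infty\! dt\int_0^\infty\! dt'\,e^{-s(t+t')}
\big\langle\phi\,v_j(-t')\,\phi\,v_i\,S(t)\big\rangle\nonumber\\
&&+\,es\,{\rm Im}\int_0^\infty\! dt\,e^{-st}
\big\langle\phi\,v_j\,(\partial_i\phi)\,S(t)\big\rangle+O(s),
\label{rep}
\end{eqnarray}
where $\phi$ stands for $\phi(H)$. It holds for every Hamiltonian in our class. The two integrals are Fermi-surface terms and contain all orders of the scattering.

Their limit depends on the long-time dynamics. Let $\delta r_l(t)=\int_0^tv_l(t')\,dt'$ be the displacement of a carrier. We assume that there is a constant $C$ such that, for $t\ge1$ and each direction $l$,
\begin{equation}
\big\langle P\,[\delta r_l(t)]^4\big\rangle\le Ct^{4\beta},\qquad
\Big\langle P\Big[\int_0^tS(t')\,dt'\Big]^2\Big\rangle\le Ct^{2\gamma},
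\label{cond}
\end{equation}
with exponents $\beta,\gamma\ge1/2$. These bounds always hold with $\beta=\gamma=1$. Ordinary diffusion with a finite spin lifetime corresponds to $\beta=\gamma=1/2$. Our main result, proved in Appendix~\ref{appA}, is the following. \emph{If Eq.~(\ref{cond}) holds with $2\beta+\gamma<2$, the dc limit exists, and}
\begin{equation}
\sigma^S_{ij}(s)=\epsilon_{ijl}\,\frac{\partial\langle Sf(H)\rangle}{\partial B_l}
+O\!\left(s^{\,2-2\beta-\gamma}\ln\frac1s\right).
\label{main}
\end{equation}

We do not derive Eq.~(\ref{cond}) from the Hamiltonian. It states what we mean by a diffusive metal with spin relaxation, and it leaves a wide margin, because ordinary diffusion gives $2\beta+\gamma=3/2$. Logarithmic corrections, such as those of weak antilocalization, are allowed. For $\beta=1/2$, it suffices that the spin autocorrelation function $\langle PS(t)S\rangle$ decays like an arbitrarily small power of $t$. The limiting value $2\beta+\gamma=2$ has to be excluded. It is reached in a diffusive metal by the conserved quantity $S=1$, for which Eq.~(\ref{def}) gives the usual dissipative particle current. In a band insulator, we have $P=0$ and recover the formula of Ref.~\cite{Murakami}.

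Equation~(\ref{main}) has a simple interpretation. The proper current records only the part of the spin density that keeps changing in time. The polarization produced by the electric field saturates. An inhomogeneous transverse field, however, is accompanied by a steadily growing magnetic field, and the equilibrium spin density follows it. Consequently, the symmetric part of the dc tensor vanishes, even in a ferromagnet. Skew scattering and side jumps give no separate contribution. A dependence on the shape of the impurity potential, such as that reported in Ref.~\cite{Sugimoto}, can enter the total dc conductivity only through $\chi_l$.

Let us apply Eq.~(\ref{main}) to the heavy holes. In contrast to a transport coefficient, $\chi_z$ is a smooth function of the disorder strength. From Appendix~\ref{appB}, we obtain
\begin{equation}
\sigma_{sH}(0)=-\chi_z=\frac{9e}{8\pi}\int_0^\infty dk
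\left\{\frac{d}{dk}\big[f(\varepsilon_+)+f(\varepsilon_-)\big]
+\frac{d\varepsilon_k}{dk}\,\frac{f(\varepsilon_-)-f(\varepsilon_+)}{\Delta_k}\right\}
+O(\alpha^2u^2),
\label{chi}
\end{equation}
where the constant in the error term depends on $f$. The integral is the average of its zero-temperature value over $\varepsilon_F$ with the weight $-f'$. At zero temperature, it equals $-2+(k_--k_+)/(m\alpha k_+k_-)$, where $k_\pm$ are the Fermi momenta of the two branches. The condition $\varepsilon_+(k_+)=\varepsilon_-(k_-)$ gives
\begin{equation}
2m\alpha=\frac{k_--k_+}{k_+^2-k_+k_-+k_-^2}.
\end{equation}
Eliminating $m\alpha$, we find for weak disorder
\begin{equation}
\sigma_{sH}(0)=\frac{9e}{4\pi}\,\frac{(k_--k_+)^2}{k_+k_-}
=\frac{9e}{4\pi}\left(\lambda^2+3\lambda^4+\dots\right).
\label{holes}
\end{equation}
This value is nonzero for every $\alpha\ne0$ and depends only on the ratio of the two subband populations. For the ratio $2:1$, it is about one quarter of $9e/8\pi$. Since the error in Eq.~(\ref{chi}) also carries the factor $\alpha^2$, the result does not require the spin splitting to exceed the level broadening.

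As a check, consider the linear Rashba model. There, $\Delta_k=\alpha k$, and the prefactor in Eq.~(\ref{chi}) becomes $e/8\pi$. We obtain $\chi_z=0$ for $\varepsilon_F>0$ and $\chi_z=-(e/4\pi)(1+2\varepsilon_F/m\alpha^2)^{1/2}$ below the band crossing, in agreement with the known susceptibility \cite{Suzuura,Shitade}.

Within the self-consistent Born approximation, the heavy-hole result can be obtained without Eq.~(\ref{cond}). For white-noise disorder, we sum the ladder diagrams in Appendix~\ref{appB}. We show there that $\sigma_{sH}(0)=-\chi_z$ at zero temperature, for any disorder strength and any $\alpha\neq0$, and that this value tends to Eq.~(\ref{holes}) for weak disorder. The same calculation gives the frequency dependence. Let $\tau$ be the scattering time, $\tilde s=s+1/\tau$, and $\Omega=2\alpha k_F^3$. To leading order in $\Omega/\varepsilon_F$ and $|\tilde s|/\varepsilon_F$, we find
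\begin{equation}
\sigma_{sH}(s)-\sigma_{sH}(0)=\frac{9e}{8\pi}\,\frac{s}{\tilde s}\,
\frac{\Omega^2(\Omega^2-\tilde s^2)}{(\Omega^2+\tilde s^2)(\Omega^2+s\tilde s)}.
\label{ac}
\end{equation}
If $\tau\to\infty$ is taken before $s\to0$, this expression gives the known value $+9e/8\pi$ of the perfect crystal \cite{Shi,Zhang}. The motion is then ballistic, and Eq.~(\ref{main}) does not apply. For $\Omega\tau\ll1$ and $|s|\tau\ll1$, it reduces to $-(9e/8\pi)(\Omega\tau)^2s/(s+\Omega^2\tau)$. The Fermi-surface contribution is thus switched off below the Dyakonov-Perel rate $\Omega^2\tau$.

Finally, we compare with the two earlier null results. Reference~\cite{Sugimoto} uses the definition (\ref{def}) and sets the magnetic part to zero, because the Hamiltonian has no $\sigma_z$ term and the self-energy is spin independent. In a magnetic field, however, the components of the kinetic momentum do not commute. Three Landau levels of one spin orientation remain unpaired, which accounts for the first term in Eq.~(\ref{chi}). The second term describes the opposite polarization of all other levels, and the two cancel only at order $\lambda^0$. In Ref.~\cite{KB}, the electric field is uniform and $\bm\kappa$ is carried by the initial density matrix. This defines a different response function, which contains no magnetic term and vanishes even in the perfect crystal. For the current (\ref{def}), the conclusion that only an ac field induces a SHE is valid in disordered samples at order $\lambda^0$ and fails at order $\lambda^2$.

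\section{Summary}

We have shown that the dc conductivity of the proper spin current in a disordered metal is an equilibrium quantity. If the carriers diffuse and their spin relaxes in the sense of Eq.~(\ref{cond}), the St\v{r}eda term gives the entire tensor. The proof applies to any band structure and to all orders of the scattering, and it bounds the rate at which the limit is approached. For heavy holes, it leads to the finite spin-Hall conductivity (\ref{holes}), which the ladder summation confirms independently.

The result also limits what this current can describe. The nonequilibrium mechanisms usually held responsible for edge spin accumulation drop out of its dc value, and they appear only at finite frequency. This supports the proposal to calculate the accumulation directly \cite{Shitade}. The extension to interacting carriers and a derivation of Eq.~(\ref{cond}) for a given random Hamiltonian are not addressed here.

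\appendix
\section{Solution for the density matrix and its dc limit}
\label{appA}

We first derive Eq.~(\ref{rep}). Let $K(\xi,\xi')$ be a smooth function, cut off smoothly outside the bounded spectrum of $H$. Write $K=\int dt\,dt'\,\hat K(t,t')e^{i\xi t+i\xi't'}$ and define
\begin{equation}
K_{\bm\kappa}[O]=\int dt\,dt'\,\hat K(t,t')\,
e^{iH_{\bm\kappa/2}t}\,O\,e^{iH_{-\bm\kappa/2}t'}.
\label{doi}
\end{equation}
Because of the decay of the matrix elements, $H_{\bm\kappa}$ is smooth in $\bm\kappa$ in the operator norm. By Duhamel's formula, derivatives of the exponentials grow at most polynomially in $t$ and $t'$, whereas $\hat K$ decays faster than any power. Hence $K_{\bm\kappa}$ is bounded and smooth in $\bm\kappa$. Multiplying $K$ by $i(\xi-\xi')$ is equivalent to applying $L_{\bm\kappa}$.

For $F(\xi,\xi')=[f(\xi)-f(\xi')]/(\xi-\xi')$, the right-hand side of Eq.~(\ref{kin}) is $(eE_j/s)L_{\bm\kappa}F_{\bm\kappa}[v_j^{\bm\kappa}]$. The solution is therefore
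\begin{equation}
\rho_{\bm\kappa}=-eA_jF_{\bm\kappa}[v_j^{\bm\kappa}]
-eE_jR_{\bm\kappa}F_{\bm\kappa}[v_j^{\bm\kappa}],\qquad
R_{\bm\kappa}=(s+L_{\bm\kappa})^{-1}=\int_0^\infty dt\,e^{-(s+L_{\bm\kappa})t}.
\label{sol}
\end{equation}
For Bloch states, this separation into a static and a dynamic part was used in Ref.~\cite{Shitade}.

The first term is the linear change of $f(H)$ in a static vector potential. It gives the spin density $\Lambda_jA_j$, with $\Lambda_j(\bm\kappa)=-e\langle SF_{\bm\kappa}[v_j^{\bm\kappa}]\rangle$. Since $\kappa_jv_j^{\bm\kappa}=H_{\bm\kappa/2}-H_{-\bm\kappa/2}$ and $S$ commutes with $\bm r$,
\begin{equation}
\kappa_j\Lambda_j=-e\big\langle S[f(H_{\bm\kappa/2})-f(H_{-\bm\kappa/2})]\big\rangle=0 .
\end{equation}
Thus $\Lambda_j(\bm0)=0$, and $\partial\Lambda_j/\partial\kappa_i$ is antisymmetric at $\bm\kappa=\bm0$. With $\bm B=i\bm\kappa\times\bm A$, this means $\Lambda_j=i\epsilon_{ijl}\kappa_i\chi_l+O(\kappa^2)$, which is the precise definition of $\chi_l$. Equation~(\ref{def}) becomes
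\begin{equation}
\sigma^S_{ij}(s)=\epsilon_{ijl}\chi_l-ies\,\frac{\partial}{\partial\kappa_i}
\big\langle SR_{\bm\kappa}F_{\bm\kappa}[v_j^{\bm\kappa}]\big\rangle\Big|_{\bm\kappa=\bm0}.
\label{split}
\end{equation}
Here $v_j^{\bm\kappa}=v_j+O(\kappa^2)$ may be replaced by $v_j$.

Next, we remove the states far from the Fermi level. The function $F(\xi,\xi')+\phi(\xi)\phi(\xi')$ is smooth and symmetric, and it vanishes at $\xi=\xi'$. It therefore equals $-(\xi-\xi')^2K(\xi,\xi')$ with a smooth $K$, so that
\begin{equation}
F_{\bm\kappa}[v_j]=-\phi(H_{\bm\kappa/2})\,v_j\,\phi(H_{-\bm\kappa/2})
+L_{\bm\kappa}^2K_{\bm\kappa}[v_j].
\label{fs}
\end{equation}
The evolution $e^{-L_{\bm\kappa}t}$ preserves the operator norm. Hence $R_{\bm\kappa}=O(1/s)$ and $\nabla_{\bm\kappa}R_{\bm\kappa}=-R_{\bm\kappa}(\nabla_{\bm\kappa}L_{\bm\kappa})R_{\bm\kappa}=O(1/s^2)$. The identity
\begin{equation}
sR_{\bm\kappa}L_{\bm\kappa}^2=sL_{\bm\kappa}-s^2+s^3R_{\bm\kappa}
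\end{equation}
then shows that the last term in Eq.~(\ref{fs}) contributes $O(s)$ to Eq.~(\ref{split}).

For the other term, put $a=\phi v_j\phi$ and $b=\phi v_j\partial_i\phi$. At $\bm\kappa=\bm0$, we have $(\partial L_{\bm\kappa}/\partial\kappa_i)O=\frac i2\{v_i,O\}$, and the derivative of $\phi(H_{\bm\kappa/2})v_j\phi(H_{-\bm\kappa/2})$ is $(b^\dagger-b)/2$. The contribution to Eq.~(\ref{split}) is
\begin{equation}
\frac{es}{2}\big\langle SR_{\bm0}\{v_i,R_{\bm0}a\}\big\rangle
+\frac{ies}{2}\big\langle SR_{\bm0}(b^\dagger-b)\big\rangle .
\end{equation}
Inserting $R_{\bm0}O=\int_0^\infty dt\,e^{-st}O(-t)$ and using the cyclic property of the trace, we obtain Eq.~(\ref{rep}).

We now prove Eq.~(\ref{main}). The average $\langle\,\cdot\,\rangle$ is a finite positive trace on the bounded, statistically homogeneous operators \cite{Bellissard}. The norms $\|O\|_p=\langle(O^\dagger O)^{p/2}\rangle^{1/p}$ are invariant under time evolution and Hermitian conjugation. They satisfy $|\langle O\rangle|\le\|O\|_1$ and the H\"older inequality $\|OO'\|_r\le\|O\|_p\|O'\|_q$ for $1/r=1/p+1/q$ \cite{Fack}. Below, $C$ denotes constants independent of $t$ and $s$.

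Put $O_1=\phi v_j\phi$, $O_2=Pv_i$, and $O_3=SP$. Because $\phi=P\phi=\phi P$, the first correlation function in Eq.~(\ref{rep}) equals $\langle O_1(-t')O_2O_3(t)\rangle$. We introduce the ordered integrals
\begin{equation}
X_n(t,t')=\int_t^{t'}dt_1\,O_n(t_1),\qquad
X_{nm}(t,t')=\int_{t<t_1<t_2<t'}dt_1dt_2\,O_n(t_1)O_m(t_2),
\end{equation}
and the analogous triple integral $X_{123}$. Their norms and traces depend only on $t'-t$. We have $X_1(0,t)=\phi\,P\delta r_j(t)\,\phi$ and $X_2(0,t)=P\delta r_i(t)$. Moreover, $P\le1$ implies $\|P\delta r\|_4^4=\langle P\,\delta r^2P\,\delta r^2P\rangle\le\langle P\,\delta r^4\rangle$. For $t\ge1$, Eq.~(\ref{cond}) therefore gives
\begin{equation}
\|X_1(0,t)\|_4\le Ct^\beta,\qquad \|X_2(0,t)\|_4\le Ct^\beta,\qquad
\|X_3(0,t)\|_2\le Ct^\gamma .
\label{single}
\end{equation}

The multiple integrals are estimated by doubling the time interval, a device borrowed from the theory of rough paths \cite{Lyons}. Splitting the domain at $t$ gives
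\begin{equation}
X_{nm}(0,2t)=X_{nm}(0,t)+X_{nm}(t,2t)+X_n(0,t)X_m(t,2t).
\end{equation}
By the H\"older inequality, $\|X_{12}(0,2t)\|_2\le2\|X_{12}(0,t)\|_2+Ct^{2\beta}$. Since $2\beta\ge1$, the ratio $\|X_{12}(0,t)\|_2/t^{2\beta}$ grows by at most a constant under each doubling. It is bounded for $1\le t\le2$. The same argument applies to $X_{23}$, because $\beta+\gamma\ge1$. Thus, for $t\ge1$,
\begin{equation}
\|X_{12}(0,t)\|_2\le Ct^{2\beta}\ln2t,\qquad
\|X_{23}(0,t)\|_{4/3}\le Ct^{\beta+\gamma}\ln2t .
\label{double}
\end{equation}
For $I(t)=\langle X_{123}(0,t)\rangle$, the splitting reads
\begin{equation}
I(2t)=2I(t)+\langle X_{12}(0,t)X_3(t,2t)\rangle+\langle X_1(0,t)X_{23}(t,2t)\rangle .
\end{equation}
With $\nu=2\beta+\gamma\ge3/2$, Eqs.~(\ref{single}) and (\ref{double}) give $|I(2t)|\le2|I(t)|+Ct^\nu\ln2t$. After division by $(2t)^\nu$, the iteration produces a geometric series with ratio $2^{1-\nu}<1$. Hence $|I(t)|\le Ct^\nu\ln2t$ for $t\ge1$.

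By stationarity, $I(t)$ is the integral of $(t-t_1-t_2)\langle O_1(-t_1)O_2O_3(t_2)\rangle$ over $t_1,t_2>0$ with $t_1+t_2<t$. The second term in Eq.~(\ref{rep}) is therefore
\begin{equation}
es^3\,{\rm Re}\int_0^\infty dt\,e^{-st}I(t)=O\!\left(s^{2-\nu}\ln\frac1s\right).
\end{equation}
In the third term, we use $b=Pb$, integrate by parts, and apply Eq.~(\ref{single}):
\begin{equation}
es^2\,{\rm Im}\int_0^\infty dt\,e^{-st}\langle bX_3(0,t)\rangle=O(s^{1-\gamma}).
\end{equation}
Since $1>1-\gamma\ge2-\nu$, this completes the proof of Eq.~(\ref{main}).

\section{Calculation for heavy holes}
\label{appB}

We write $\sum_{\bm k}=\int d^2k/(2\pi)^2$ and introduce
\begin{equation}
\sigma_1=\sigma_x\sin3\theta-\sigma_y\cos3\theta,\qquad
\sigma_2=\sigma_x\cos3\theta+\sigma_y\sin3\theta,\qquad \sigma_1\sigma_2=i\sigma_z .
\end{equation}
Consider the Green function $G=[z-\Sigma(z)-\varepsilon_k-\Delta_k\sigma_1]^{-1}$ with a scalar, momentum-independent self-energy. Its eigenvalues for $\sigma_1=\pm1$ are $G_\pm$, and a prime indicates the argument $z'$ instead of $z$. The radial velocity $v_r$ commutes with $\sigma_1$ and has the eigenvalues $v_\pm=d\varepsilon_\pm/dk$. The tangential velocity is $v_\theta=(3\Delta_k/k)\sigma_2$.

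The response is built from the matrix
\begin{equation}
M_j(\bm\kappa)=\sum_{\bm k}G(\bm k+\bm\kappa/2)\,v_j\,G'(\bm k-\bm\kappa/2).
\end{equation}
At $\bm\kappa=\bm0$, the integrand is a first angular harmonic times $1$, $\sigma_z$, $\sigma_1$, or $\sigma_2$, so that $M_j(\bm0)=0$. By rotational invariance, the off-diagonal elements of the tensor $\partial\,{\rm tr}(\sigma_zM_j)/\partial\kappa_i$ at $\bm\kappa=\bm0$ are opposite to each other. We may thus antisymmetrize and pass to polar components. Using $\partial G/\partial k_i=Gv_iG$, we find
\begin{equation}
\frac{\partial}{\partial\kappa_x}{\rm tr}(\sigma_zM_y)
=\frac14\sum_{\bm k}{\rm tr}\big\{\sigma_zG\,[v_r(G+G')v_\theta-v_\theta(G+G')v_r]\,G'\big\}
=\frac{3i}{4}N(z,z').
\label{grad}
\end{equation}
For any two functions $Y$ and $Z$ of $\sigma_1$, one has ${\rm tr}(\sigma_zY\sigma_2Z)=i(Y_+Z_--Y_-Z_+)$. This gives
\begin{equation}
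N(z,z')=\sum_{\bm k}\frac{\Delta_k}{k}\,(G_+G_-'+G_-G_+')
\left[v_+(G_++G_+')-v_-(G_-+G_-')\right].
\label{N}
\end{equation}
For equal arguments, we use $2\Delta_kG_+G_-=G_+-G_-$ and $dG_\pm/dk=v_\pm G_\pm^2$ to obtain
\begin{equation}
N(z,z)=\frac1\pi\int_0^\infty dk\left[\frac{d}{dk}(G_++G_-)
+\frac{d\varepsilon_k}{dk}\,\frac{G_--G_+}{\Delta_k}\right].
\label{Nzz}
\end{equation}

First, we calculate the susceptibility at $u=0$, where $\Sigma=0$. For a polynomial $f$, we have $F(\xi,\xi')=\oint\frac{dz}{2\pi i}f(z)(z-\xi)^{-1}(z-\xi')^{-1}$. With $S=\frac32\sigma_z$ and Eq.~(\ref{grad}), it follows that
\begin{equation}
\chi_z=-i\frac{\partial\Lambda_y}{\partial\kappa_x}
=-\frac{9e}{8}\oint\frac{dz}{2\pi i}\,f(z)N(z,z).
\end{equation}
The contour integral replaces $G_\pm$ in Eq.~(\ref{Nzz}) by $f(\varepsilon_\pm)$. This yields the integral in Eq.~(\ref{chi}). The formula extends to smooth $f$ by polynomial approximation of $f$ together with its derivatives.

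The error term follows from Eq.~(\ref{doi}) and Duhamel's formula, which show that $\chi_z(\alpha,u)$ is smooth in both variables. It is even in $\alpha$, because conjugation with $\sigma_z$ reverses $\alpha$ and leaves $S$ unchanged. It vanishes at $\alpha=0$, because ${\rm tr}\,\sigma_z=0$. Its first derivative with respect to $u$ at $u=0$ is linear in $V$ and averages to zero. Taylor's theorem in both variables then gives $\chi_z(\alpha,u)-\chi_z(\alpha,0)=O(\alpha^2u^2)$.

Next, we treat uncorrelated site energies of variance $w$ in the self-consistent Born approximation, where $\Sigma(z)=(w/2)\sum_{\bm k}(G_++G_-)$. We take $\alpha\ne0$ and a Fermi energy inside the band, so that ${\rm Im}\,\Sigma(\varepsilon_F+i0)\ne0$. Since $M_j(\bm0)=0$, the impurity ladder is needed only at $\bm\kappa=\bm0$. The angular integration gives
\begin{equation}
\sum_{\bm k}G'\sigma_zG=\Pi(z,z')\,\sigma_z,\qquad
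\Pi(z,z')=\frac12\sum_{\bm k}(G_+G_-'+G_-G_+').
\end{equation}
The ladder sum therefore replaces $N$ by $\Psi=N/(1-w\Pi)$. In the Matsubara representation at temperature $T$, we have $\sigma_{sH}=(9e/8)\,T\sum_n\Psi(z_n+is,z_n)$ with $z_n=\varepsilon_F+i\pi T(2n+1)$. The same sum with $s=0$ is the equilibrium response $-\chi_z$ in this approximation. Continuation to real frequencies yields
\begin{equation}
\sigma_{sH}=\frac{9e}{8}\int\frac{d\varepsilon}{2\pi i}
\left\{[f(\varepsilon)-f(\varepsilon+\omega)]\Psi^{RA}
-f(\varepsilon)\Psi^{RR}+f(\varepsilon+\omega)\Psi^{AA}\right\},
\label{cont}
\end{equation}
where the arguments are $(\varepsilon+\omega,\varepsilon)$ and the superscripts denote retarded and advanced boundary values.

The denominators do not vanish as $\omega\to0$. The imaginary part of the self-consistency equation gives
\begin{equation}
g(z)\equiv\frac w2\sum_{\bm k}\left(|G_+|^2+|G_-|^2\right)
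=\frac{|{\rm Im}\,\Sigma|}{|{\rm Im}\,z|+|{\rm Im}\,\Sigma|}\le1 .
\end{equation}
By the Cauchy-Schwarz inequality, $|w\Pi(z,z')|^2\le g(z)g(z')<1$ off the real axis. At $z=\varepsilon_F+i0$, we have $g=1$, and
\begin{equation}
1-w\Pi(z,z^*)=\frac w2\sum_{\bm k}|G_+-G_-|^2>0,\qquad
1-|w\Pi(z,z)|\ge\frac w2\sum_{\bm k}\left(|G_+|-|G_-|\right)^2>0 .
\end{equation}
At $T=0$, the first term in Eq.~(\ref{cont}) is therefore $O(\omega)$. In the other two terms, $\Psi$ is analytic in a half-plane and decays at least as $|z|^{-3}$, so that the contours can be turned parallel to the imaginary axis. The limit $\omega\to0$ then gives
\begin{equation}
\sigma_{sH}(0)=\frac{9e}{8}\int_{-\infty}^\infty\frac{dy}{2\pi}\,
\frac{N(z,z)}{1-w\Pi(z,z)}\bigg|_{z=\varepsilon_F+iy}=-\chi_z .
\label{scba}
\end{equation}
The Fermi velocities $v_\pm$ are nonzero. Consequently, $\Sigma(z)/w$, $\Pi(z,z)$, and $N(z,z)$ remain bounded on this line as $w\to0$. By dominated convergence, Eq.~(\ref{scba}) tends to Eq.~(\ref{holes}).

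Finally, we evaluate the frequency dependence for $\Omega,|\tilde s|\ll\varepsilon_F$. The $RR$ and $AA$ terms vary only on the scale of the band energies and retain their static value to leading order. In the $RA$ term, we put $v_\pm=k_F/m$, $\Delta_k=\Omega/2$, and $1/\tau=mw$. After a shift of the kinetic energy $\xi$, the Green functions are $G_\pm=(i\tilde s/2-\xi\mp\Omega/2)^{-1}$ and $G'_\pm=(-i\tilde s/2-\xi\mp\Omega/2)^{-1}$. The residue theorem gives
\begin{equation}
\int d\xi\,G_\pm G'_\mp=\frac{2\pi}{\tilde s\pm i\Omega},\qquad
\int d\xi\,G_\pm G'_\mp\,(G_++G_+'-G_--G_-')=-\frac{4\pi\Omega}{\tilde s(\tilde s\pm i\Omega)^2},
\end{equation}
and hence
\begin{equation}
N^{RA}=\frac{2\Omega^2(\Omega^2-\tilde s^2)}{\tilde s(\Omega^2+\tilde s^2)^2},\qquad
1-w\Pi^{RA}=\frac{\Omega^2+s\tilde s}{\Omega^2+\tilde s^2}.
\end{equation}
The first term in Eq.~(\ref{cont}) equals $(9e/8)(s/2\pi)\Psi^{RA}$, which is Eq.~(\ref{ac}).

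\end{document}
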